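\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\restr}{\upharpoonright}
\newcommand{\de}{{\downarrow}}
\newcommand{\un}{{\uparrow}}

\title{Counting and irreducibility in path-incompressible trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Zhang constructed an effectively proper path-incompressible tree
from which no perfect path-random tree can be computed with computably bounded
oracle-use. We give a short, self-contained proof of their theorem, including its
version for an arbitrary bound on the use. The main steps are
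(a) a finite counting argument about output strings of a single length;
(b) an explicit short description of one of these strings.
\end{abstract}

\section{Introduction}
A tree of random reals may have infinitely many paths and still branch along only
one of them. We are concerned with the difficulty of turning such a tree into one
that branches everywhere, while keeping the paths random.

Write $K$ for prefix-free Kolmogorov complexity and call $|\sigma|-K(\sigma)$ the
{\em deficiency} of the binary string $\sigma$. A real is (Martin-L\"of)
{\em random} when the deficiencies of its prefixes are bounded above.
A {\em tree} is a nonempty set of strings closed under prefixes, and our infinite
trees have no dead ends. Following \cite{BZ}, we call an infinite tree
\begin{itemize}
\item {\em path-random} when it has only random paths
\item {\em path-incompressible} when the deficiencies of its nodes are bounded above
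\item {\em perfect} when two incomparable nodes can be found above any node
\item {\em effectively proper} when its number of nodes of length $n$ is at least
some unbounded computable function of $n$.
\end{itemize}

Bienvenu and Porter \cite{BP} proved that a random real which computes an
effectively proper path-incompressible tree must compute $\emptyset'$; this was
extended in \cite{BZ2} to all path-incompressible trees with infinitely many paths.
For perfect trees, results of this kind are due to Hirschfeldt, Jockusch and
Schupp \cite{HJS} and to Barmpalias and Wang \cite{BW}. The latter also separated
the perfect path-incompressible trees from those of positive measure.

Barmpalias and Zhang \cite{BZ} asked whether a path-incompressible tree with
infinitely many paths must compute a perfect one. They gave a negative answer for
computations whose use is bounded in the following sense \cite[\S3.2]{BZ}.

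\begin{defi}\label{def:use}
A tree $T$ {\em computes the perfect tree $S$ within oracle-use $f$} if some oracle
machine, on each input $t$, queries $T$ only on strings of length $\leq f(t)$ and
outputs a finite tree $S_t=\{\sigma\in S: |\sigma|\leq h_t\}$, in such a way that
every node of $S_t$ has two incomparable extensions in $S_{t+1}$.
No bound is imposed on the heights $h_t$.
\end{defi}

\subsection*{Outline of our results}
We give a simpler proof of their main result, \cite[Theorem 1.2]{BZ}.

\begin{thm}[Barmpalias and Zhang]\label{thm:main}
Some effectively proper path-incompressible tree computes no perfect path-random
tree within any computable oracle-use.
\end{thm}

As in \cite{BZ}, this comes from a statement about an arbitrary bound $f$, with a
tree computable in $\emptyset'\oplus f$. That statement is Theorem \ref{thm:f} below.

The only earlier proof that we know of is the one in \cite[\S 3]{BZ}. It develops a
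{\em hitting cost} on the compact space of trees, arranges hitting sets for outputs
of all lengths into coherent families called {\em envelopes}, and studies the
limiting behavior of an infinite envelope. Two Kraft--Chaitin constructions then
connect hitting costs with deficiency.

{\bf Our methodology.}
We work with finite trees and one output length $n$, computed in advance. Suppose
that each $n$-bit string can be kept out of the output by forbidding a small set of
nodes in the oracle. Then a typical node is responsible for few output strings. Our
oracles branch above just one of their leaves, and by averaging we can arrange that
no node above this leaf is responsible for any extension of a certain output $\rho$.
The other leaves are too few to account for the branching above $\rho$.
Hence some $n$-bit string survives every small deletion of nodes. Such a string can
be found from a rough count of the available nodes, so it is compressible.

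From \cite{BZ} we keep the use of trees that branch along one path and the
finite-extension construction. We also keep the idea of counting the hitting sets
that contain a given point, and of treating the branching path before the isolated ones.
Lemma \ref{lem:extend} is a form of the counting behind Ku\v{c}era--G\'acs coding
\cite{Kucera,Gacs}. Lemma \ref{lem:compress} uses an approximate measure as advice,
as in Chaitin's proof that $\Omega$ is random \cite{Chaitin}. The new step is
Lemma \ref{lem:count}, which takes the place of the envelopes.

\section{Background and notation}
Let $2^n$ be the set of strings of length $n$, let $x\restr_n$ be the first $n$ bits
of the real $x$, and let $\mu$ be the uniform measure on the reals. For
$V\subseteq 2^n$ and a closed set $R$ of reals put
\[
\mu(V):=|V|\cdot 2^{-n}
\qquad\text{and}\qquad
\mu_\tau(R):=2^{|\tau|}\cdot\mu(\{x\in R:\tau\prec x\}).
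\]

\subsection{Background on incompressible reals}
We build our tree inside the $\Pi^0_1$ class
\[
P:=\{x : \forall n\ K(x\restr_n)\geq n\}.
\]
Its complement has measure at most $\sum_\sigma 2^{-K(\sigma)-1}\leq 1/2$, so
$\mu(P)\geq 1/2$. As $P$ is effectively closed, the relation $\mu_\tau(P)<q$ is
c.e.\ in the string $\tau$ and the rational $q$.

\subsection{Background on tree functionals}
All leaves of a finite tree are required to have the same length, its {\em height}.
We write $F\prec E$ if the finite tree $F$ is obtained by cutting the tree $E$ at a
smaller height.

A {\em tree functional} is an oracle machine $\Phi$ whose outputs are finite trees,
such that whenever $\Phi(T,t+1)$ halts:
\begin{itemize}
\item its computation includes that of $\Phi(T,t)$, and $\Phi(T,t)\prec\Phi(T,t+1)$
\item each leaf of $\Phi(T,t)$ is extended by at least two leaves of $\Phi(T,t+1)$.
\end{itemize}
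Any oracle machine becomes a tree functional if, on input $t$, we run it on
$0,\dots,t$ and diverge unless the outputs have the required form. This gives an
effective list $(\Phi_e)$ of tree functionals, which accounts for all computations
in Definition \ref{def:use} when $f$ is nondecreasing.

For a finite tree $E$, write $\Phi(E,t)\de$ if the computation halts with no query
longer than the height of $E$, and $\Phi(E,t)\un$ otherwise. Convergence is a c.e.\
property, and persists with the same output on extensions of $E$. By induction, if
$\Phi(E,t)\de$ and $s\leq t$ then
\begin{equation}\label{eq:split}
\text{each leaf of $\Phi(E,s)$ is extended by at least $2^{t-s}$ leaves of $\Phi(E,t)$.}
\end{equation}
In particular $\Phi(E,t)$ has at least $2^t$ leaves, hence height at least $t$.

\section{Effectively proper versus perfect trees}
We prove the theorem in the following form.

\begin{thm}\label{thm:f}
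For every $f:\mathbb N\to\mathbb N$ there is an infinite tree
$T\leq_T\emptyset'\oplus f$ such that
\begin{enumerate}[(a)]
\item $K(\sigma)\geq|\sigma|$ for all $\sigma\in T$, and
$|T\cap 2^n|\geq\lfloor\sqrt n\rfloor$ for all $n$
\item $T$ computes no perfect path-random tree within oracle-use $f$.
\end{enumerate}
\end{thm}

To deduce Theorem \ref{thm:main}, take an $f$ that eventually exceeds each
computable function. A computation within computable oracle-use becomes one within
oracle-use $f$ once finitely many of its outputs are stored in the program.

\subsection{Conditions}
Given a closed set $R$ and $i\geq 1$, call a string $\tau$ of length $i^2$
{\em $R$-heavy} if $\mu_\tau(R)\geq 2\cdot 4^{-i}$. Let $Q$ be the set of strings
whose prefixes of lengths $1,4,9,\dots$ (proper or not) are all $P$-heavy.
Then $Q$ is closed under prefixes and its complement is c.e.

\begin{defi}
A {\em skeleton of rank $k\geq 1$} is a finite tree of height $k^2$ with one node of
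length $1$, such that for $1\leq i<k$:
\begin{itemize}
\item the leftmost node of length $i^2$ has exactly two extensions of length $(i+1)^2$
\item every other node of length $i^2$ has exactly one.
\end{itemize}
A {\em condition} is a skeleton contained in $Q$.
\end{defi}

A skeleton of rank $k$ has $k$ leaves. If $E\prec G$ are skeletons, each leaf of $E$
other than the leftmost is extended by exactly one leaf of $G$. Since
$\mu(P)\geq 1/2$, there is a condition of rank $1$.

The next lemma extends conditions. Its hypothesis asks for only half the measure of
a heavy node, which will leave us room to discard some reals.

\begin{lem}\label{lem:extend}
Let $F$ be a condition of rank $r$, and let $R\subseteq P$ be closed with
$\mu_\tau(R)\geq 4^{-r}$ for each leaf $\tau$ of $F$. For every $k>r$ there is a
condition $E\succ F$ of rank $k$ whose leaves are $R$-heavy.
\end{lem}
\begin{proof}
A leaf $\tau$ of $F$ has $2^{2r+1}$ extensions of length $(r+1)^2$. At least two of
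them are $R$-heavy, since otherwise
\[
\mu_\tau(R)<2^{-2r-1}+2\cdot 4^{-r-1}=4^{-r}.
\]
Choose two of these above the leftmost leaf, and one above each other leaf. They are
also $P$-heavy, so they are the leaves of a condition of rank $r+1$. This condition
satisfies the hypothesis again, and we repeat until the rank is $k$.
\end{proof}

\subsection{Robust outputs}\label{sec:robust}
Throughout \S\ref{sec:robust}, let $F$ be a condition of rank $r$ and let $\Phi$ be a
tree functional such that
\begin{equation}\label{eq:total}
\text{for each $t$, all conditions $E\succ F$ of sufficiently large rank have $\Phi(E,t)\de$.}
\end{equation}
Our goal is to show that these outputs contain strings of arbitrarily large deficiency.

First, there is a computable $g$ with $g(t)>\max\{t,r\}$ such that for all conditions
$E\succ F$:
\begin{equation}\label{eq:g}
\text{if $E$ has rank $\geq g(t)$, then $\Phi(E,t)\de$ and this output has height $\leq g(t)$.}
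\end{equation}
Indeed, given $t$, search for $u>r$ and a stage by which each of the finitely many
skeletons $E\succ F$ of rank $u$ has been seen to satisfy $E\not\subseteq Q$ or
$\Phi(E,t)\de$. The search ends by \eqref{eq:total}. Let $g(t)$ exceed $t$, $u$ and
the heights of the outputs seen. Then \eqref{eq:g} holds, since a condition of rank
$\geq g(t)$ extends one of rank $u$.

Given $c\geq 1$, compute
\[
d:=c+r^2+2r,\qquad k:=g(d+1),\qquad n:=g(2d+k+1),\qquad j:=g(n),
\]
so that $r<k<n<j$ and $c<n$. Put $W:=Q\cap 2^{j^2}$. The conditions of rank $j$ are
exactly the skeletons with all leaves in $W$.

\begin{defi}
Given $V\subseteq 2^{j^2}$ and $\sigma\in 2^n$, we say that
\begin{itemize}
\item $V$ {\em yields} $\sigma$ if $\Phi(G,n)\de$ and $\sigma\in\Phi(G,n)$ for some
skeleton $G\succ F$ with all leaves in $V$
\item $V$ {\em robustly yields} $\sigma$ if $V-H$ yields $\sigma$ for every
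$H\subseteq 2^{j^2}$ with $\mu(H)\leq 2^{c-n}$.
\end{itemize}
\end{defi}

Both relations are preserved when $V$ is enlarged. Both are c.e.\ in $c,V,\sigma$,
because $G$ and $H$ range over finite sets.

\begin{lem}\label{lem:count}
For each $c\geq 1$, the set $W$ robustly yields some $\sigma\in 2^n$.
\end{lem}
\begin{proof}
Suppose not. For each $\sigma\in 2^n$ choose $H_\sigma\subseteq 2^{j^2}$ with
$\mu(H_\sigma)\leq 2^{c-n}$ such that $W-H_\sigma$ does not yield $\sigma$.
Give each $\eta\in 2^{j^2}$ the {\em list}
\[
L(\eta):=\{\sigma\in 2^n:\eta\in H_\sigma\},
\]
and let $L(x):=L(x\restr_{j^2})$ for reals $x$. By the choice of the sets $H_\sigma$,
for every condition $G\succ F$ of rank $j$:
\begin{equation}\label{eq:list}
\text{each string in $\Phi(G,n)\cap 2^n$ is on the list of some leaf of $G$.}
\end{equation}
We extend $F$ twice, to reach a condition that violates \eqref{eq:list}.

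{\em First extension: make the lists short.}
The mean of $|L(x)|$ is $\sum_\sigma\mu(H_\sigma)\leq 2^c$. So by Markov's inequality
the closed set
\[
R:=\{x\in P: |L(x)|\leq 2^d\}
\qquad\text{has}\qquad
\mu(P-R)\leq 2^{c-d}=4^{-r}\cdot 2^{-r^2}.
\]
The leaves of $F$ are $P$-heavy and have length $r^2$, so $R$ has relative measure at
least $4^{-r}$ above each of them. Lemma \ref{lem:extend} gives a condition
$E\succ F$ of rank $k$ with $R$-heavy leaves. Let $\tau$ be its leftmost leaf.

{\em Second extension: keep one output node off the lists above $\tau$.}
By \eqref{eq:g} and \eqref{eq:split}, $\Phi(E,d+1)$ is defined and has at least
$2^{d+1}$ leaves. For each $x\in R$, at most $2^d$ of these leaves, hence at most
half of them, have an extension in $L(x)$. Averaging over the $x\in R$ that extend
$\tau$, we find a leaf $\rho$ of $\Phi(E,d+1)$ for which
\[
B:=\{x\in R:\ \tau\prec x\text{ and $L(x)$ contains an extension of $\rho$}\}
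\qquad\text{has}\qquad
\mu_\tau(B)\leq\mu_\tau(R)/2.
\]
So the closed set $R-B$ has relative measure at least $4^{-k}$ above every leaf of $E$.
Lemma \ref{lem:extend} gives a condition $G\succ E$ of rank $j$, each of whose leaves
is a prefix of a real in $R-B$.

Now count the extensions of $\rho$ in $\Phi(G,n)\cap 2^n$. The leaves of $G$ above
$\tau$ list none of them. There are $k-1$ other leaves, each listing at most $2^d$
strings. By \eqref{eq:list}, the count is at most $(k-1)\cdot 2^d$.

On the other hand, $\rho$ is a leaf of $\Phi(G,d+1)$, so by \eqref{eq:split} it is
extended by at least $2^{k+d}$ leaves of $\Phi(G,2d+k+1)$. These have length at most
$n$ by \eqref{eq:g}, and they belong to $\Phi(G,n)$, whose height is at least $n$.
So the count is at least $2^k\cdot 2^d$, a contradiction.
\end{proof}

Robustness lets us find an output from an approximation of $W$.

\begin{lem}\label{lem:compress}
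For each $m$ there are a condition $G\succ F$ and a number $t$ such that
$\Phi(G,t)\de$ and this output contains a string of deficiency $>m$.
\end{lem}
\begin{proof}
Given $c\geq 1$, let $p:=\lfloor 2^{n-c}(1-\mu(W))\rfloor$. Since $W$ is nonempty,
$p$ can be written with exactly $n-c$ bits.

From $c$ and $p$ we compute a string $\sigma$ as follows. Delete from $2^{j^2}$ the
strings outside $Q$, as they are enumerated, until the deleted measure is at least
$p\cdot 2^{c-n}$. The set $V$ of remaining strings satisfies
\[
W\subseteq V\qquad\text{and}\qquad \mu(V-W)<2^{c-n}.
\]
Then search for $\sigma\in 2^n$ that $V$ robustly yields, and output the first one
found. There is one by Lemma \ref{lem:count}, since $W\subseteq V$.

Taking $H=V-W$ shows that $W$ yields $\sigma$. Thus $\sigma\in\Phi(G,n)$ for some
condition $G\succ F$. As $n$ is computable from $c$, a self-delimiting code for $c$
followed by the $n-c$ bits of $p$ is a prefix-free description of $\sigma$. Hence
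\[
K(\sigma)\leq n-c+2\log_2 c+O(1),
\]
with a constant independent of $c$. For large $c$ the deficiency of $\sigma$ exceeds $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:f}}
Replacing $f(t)$ by $\max_{s\leq t}f(s)$, we may assume that $f$ is nondecreasing.

{\bf Construction.}
Let $F_0$ be a condition of rank $1$. At stage $s=\langle e,m\rangle$, search for a
condition $E\succ F_s$ and a number $t$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $E$ has height at least $f(t+m)$ and $\Phi_e(E,t)\un$
\item $\Phi_e(E,t)\de$ and this output contains a string of deficiency $>m$.
\end{enumerate}
Let $F_{s+1}$ be the first such $E$ found, and let $T:=\bigcup_s F_s$.

{\bf Verification.}
Each search ends: if no pair satisfies (i), then \eqref{eq:total} holds for $F_s$ and
$\Phi_e$, and Lemma \ref{lem:compress} supplies a pair satisfying (ii).
The oracle $\emptyset'\oplus f$ decides (i), (ii) and whether $E$ is a condition, so
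it computes $T$. Every node of $T$ is a prefix of a real in $P$, and $T$ has $i$ nodes
of length $i^2$ for each $i\geq 1$. This gives (a).

For (b), suppose that $T$ computes a perfect path-random tree $S$ within oracle-use
$f$, with outputs $(S_t)$. There is $\rho\in S$ whose extensions in $S$ have
deficiencies bounded above. Otherwise we could pick $\rho_0\prec\rho_1\prec\cdots$ in
$S$, with $\rho_i$ of deficiency $>i$, and obtain a path that is not random.

Fix $a$ with $\rho\in S_a$. There is $e$ such that, for each $t$, the computation
$\Phi_e(T,t)$ only queries strings of length $\leq f(t+a)$ and outputs the nodes of
$S_{t+a}$ that are comparable with $\rho$. Let $m\geq a$ bound the deficiencies of all
nodes of $S$ comparable with $\rho$. Then no $E\prec T$ and $t$ satisfy (i) or (ii) for
$e,m$. This contradicts the action at stage $\langle e,m\rangle$. \qed

\section{Conclusion and discussion}
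We obtained the separation of \cite{BZ} from two averaging steps at one output length.
The shape of the oracle matters in the last count of Lemma \ref{lem:count}: however far
$E$ is extended, only $k-1$ leaves lie outside the part above $\tau$. Since hitting sets
for outputs of different lengths are never compared, no coherence between them and no
passage to a limit is needed.

The bound on the oracle-use enters only in the final construction, where it allows a
finite extension to defeat any functional that fails \eqref{eq:total}. As in \cite{BZ},
it bounds the use for $t$ rounds of branching in the output. The argument does not cover
bounds given only in terms of the length of the output strings, and it leaves open the
question of Barmpalias and Zhang for unrestricted Turing reductions.

\begin{thebibliography}{9}
\bibitem{BW}
G.~Barmpalias and W.~Wang.
Pathwise-randomness and models of second-order arithmetic.
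arXiv:2104.12066.

\bibitem{BZ}
G.~Barmpalias and X.~Zhang.
Growth and irreducibility in path-incompressible trees.
arXiv:2206.15425.

\bibitem{BZ2}
G.~Barmpalias and X.~Zhang.
Dimensionality and randomness.
arXiv:2405.06961.

\bibitem{BP}
L.~Bienvenu and C.~P. Porter.
Deep $\Pi^0_1$ classes.
{\em Bull. Symb. Log.} 22:249--286, 2016.

\bibitem{Chaitin}
G.~J. Chaitin.
A theory of program size formally identical to information theory.
{\em J. ACM} 22:329--340, 1975.

\bibitem{Gacs}
P.~G\'acs.
Every sequence is reducible to a random one.
{\em Inform. and Control} 70:186--192, 1986.

\bibitem{HJS}
D.~R. Hirschfeldt, C.~G. Jockusch, Jr., and P.~E. Schupp.
Coarse computability, the density metric, Hausdorff distances between Turing degrees,
perfect trees, and reverse mathematics.
arXiv:2106.13118.

\bibitem{Kucera}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In {\em Recursion Theory Week}, Lecture Notes in Math. 1141, pages 245--259.
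Springer, 1985.
\end{thebibliography}
\end{document}
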